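\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CP}{\mathbb{CP}^2}

\begin{document}

\title{Kodaira Dimension of Fiber Sums via Nef Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dorfmeister's theorem that a symplectic sum of four-manifolds along a sphere cannot lower the Kodaira dimension. The main case, the blow-down of a $-4$-sphere, is settled by exhibiting two nef classes. No minimality theorem for fiber sums is needed. The method also covers sums of positive genus.
\end{abstract}

\maketitle

\section{Introduction}

The behavior of the symplectic Kodaira dimension $\kappa$ under fiber sums was studied by Usher \cite{U2} and Li--Yau \cite{LY} for surfaces of positive genus, and by Dorfmeister \cite{D2} for spheres. Later developments are surveyed in \cite{L2}. This note gives a simpler proof of the main theorem of \cite{D2}:

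\begin{theorem}\label{main}
If $M=X\#_VY$ is a symplectic sum of closed symplectic four-manifolds along a sphere $V$, then
\[
\kappa(M)\ge\max\{\kappa(X),\kappa(Y),\kappa(V)\}.
\]
\end{theorem}

Section \ref{pre} collects the background and Section \ref{kod} contains the proof. The outline is taken from \cite{D2}. Results of McDuff and Gompf reduce the problem to a $-4$-sphere $V\subset X$ which no exceptional sphere misses or meets just once. One must then show that $X$ is at most one blow-up away from being minimal, and read off $\kappa(M)$ from $K_M^2$ and $K_M\cdot\omega_M$.

The simplification is in these last two steps. In \cite{D2} the bound on the number of blow-ups comes from decomposing limits of holomorphic curves. That analysis uses generic almost complex structures, compares smooth with symplectic exceptional spheres, and has separate cases for ``artificial'' $-4$-spheres, for $b^+=1$ and for $b^+>1$. We replace it by the observation that $2K_X+V$ and $V+2E$ are nef, where $E$ is a holomorphic exceptional sphere (Lemma \ref{key}). The only input is the existence theorem for canonical curves of Taubes and Li--Liu, on which \cite{D2} also relies.

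To read off $\kappa(M)$, the proof in \cite{D2} uses the minimality theorem of \cite{D1}, which rests on the sum formula for Gromov--Witten invariants. We never decide whether $M$ is minimal, because the light cone lemma gives the required inequality either way (Lemma \ref{num}). This elementary fact was used for a different surgery by Dai, Hao and Ning \cite{DHN}.

The inequality is stated in \cite{D2} for all genera, with the positive genus case quoted from \cite{LY}. For completeness, Section \ref{pos} proves that case with the same tools. It is not needed for Theorem \ref{main}.

\begin{theorem}\label{posgenus}
Let $M=X\#_VY$ be a symplectic sum along a connected surface of positive genus. Then $\kappa(M)\ge\max\{\kappa(X),\kappa(Y)\}$. Also $\kappa(M)\ge\kappa(V)$, unless one summand is an $S^2$-bundle with section $V$, possibly blown up away from $V$.
\end{theorem}

The exception, Usher's sums of blowup type \cite{U2}, cannot be dropped: two copies of $S^2\times V$ summed along $\{pt\}\times V$ give $S^2\times V$ again.

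\section{Preliminaries}\label{pre}

All four-manifolds $(X,\omega)$ are closed, connected and symplectic, with canonical class $K=K_X$. One letter denotes a surface, its real homology class and the Poincar\'e dual of that class. An \emph{exceptional sphere} is an embedded symplectic sphere of square $-1$. Diffeomorphisms preserve orientation.

\subsection{Minimality and Kodaira dimension}

Blowing down a maximal family $E_1,\dots,E_k$ of disjoint exceptional spheres gives a \emph{minimal model} $X_m$, which contains no exceptional sphere \cite[Thm.~1.1]{M}. Any given exceptional sphere may be taken as $E_1$. If $P$ is the pull-back of $K_{X_m}$, then
\begin{equation}\label{K}
K=P+E_1+\dots+E_k,\qquad P\cdot E_i=0,\qquad K^2=P^2-k.
\end{equation}
The Kodaira dimension is defined by
\[
\kappa(X)=\begin{cases}
-\infty&\text{if $P\cdot\omega<0$ or $P^2<0$,}\\
0&\text{if $P\cdot\omega=0$ and $P^2=0$,}\\
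1&\text{if $P\cdot\omega>0$ and $P^2=0$,}\\
2&\text{if $P\cdot\omega>0$ and $P^2>0$.}
\end{cases}
\]
One of these cases always occurs, and $\kappa(X)$ depends only on the diffeomorphism type of $X$. Moreover, $\kappa(X)=-\infty$ exactly when $X$ is rational or ruled, blow-ups included, and then $b^+(X)=1$; see \cite{Liu} and \cite[Section 2]{L1}. A surface has $\kappa=-\infty$, $0$ or $1$ according as its genus is $0$, $1$ or larger.

Recall the \emph{light cone lemma}: when $b^+=1$, two classes of non-negative square and non-negative $\omega$-area pair non-negatively, and they pair to zero only if they are proportional. It shows that the table above, applied to $K$ in place of $P$, still bounds $\kappa$ from below. The case $K^2=0$, $K\cdot\omega>0$ appears, with the same argument, in \cite[Lemma 6.2]{DHN}.

\begin{lemma}\label{num}
Suppose $K^2\ge0$ and $K\cdot\omega\ge0$. Then $\kappa(X)\ge0$. If $K\cdot\omega>0$, then $\kappa(X)\ge1$, and if in addition $K^2>0$, then $\kappa(X)=2$.
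\end{lemma}

\begin{proof}
For minimal $X$ this is the definition. Otherwise $P^2=K^2+k>0$, and we claim that $\kappa(X)=2$. If not, then $P\cdot\omega<0$ and $b^+=1$. The light cone lemma gives $(-P)\cdot K\ge0$, whereas $P\cdot K=P^2>0$.
\end{proof}

\subsection{Symplectic fiber sum}

Let a connected surface $V$ be symplectically embedded in $X$ and $Y$ with opposite self-intersection numbers, and scale $\omega_Y$ so that the two areas agree. Remove a tubular neighborhood of $V$ from each manifold and glue the boundaries by a fiber-reversing isomorphism of circle bundles. The result $M=X\#_VY$ carries a symplectic form which agrees with $\omega_X$ and $\omega_Y$ away from the neck \cite{G,MW}. Two facts are immediate from the construction (see \cite[Section 1]{U2}).
\begin{itemize}
\item Blowing down an exceptional sphere disjoint from $V$ in a summand also blows down $M$, and changes no Kodaira dimension. So we may always assume that both pairs are \emph{relatively minimal}, i.e.\ contain no such sphere.
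\item If $Y$ is an $S^2$-bundle with section $V$, the sum replaces a disk bundle by itself. Hence $M$ is diffeomorphic to $X$.
\end{itemize}

\subsection{Effective and nef classes}

Fix any $\omega$-compatible almost complex structure $J$. When a symplectic surface $V$ is given, we choose $J$ so that $V$ is holomorphic. A \emph{curve} is an irreducible $J$-holomorphic curve. A class is \emph{effective} if it is a combination of curves with non-negative real coefficients, and \emph{nef} if it pairs non-negatively with every curve. A non-zero effective class has positive area.

Distinct curves intersect non-negatively. Their intersection number is $0$ only if they are disjoint, and $1$ only if they meet in a single positive transverse point. Every curve satisfies $K\cdot C+C^2\ge-2$, with equality only for embedded spheres. Consequently:
\begin{itemize}
\item[(A)] a curve which pairs negatively with an effective class has negative square;
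\item[(B)] a curve with $C^2<0$ and $K\cdot C<0$ is an exceptional sphere.
\end{itemize}

We use the following standard existence theorem.

\begin{theorem}[\cite{M,T,LL2}]\label{eff}
If $\kappa(X)\ge0$, then the classes $E_1,\dots,E_k$ and $P$, and hence $K$, are effective for every compatible $J$.
\end{theorem}

For the $E_i$ this is \cite[Lemma 3.1]{M} together with Gromov compactness. If $\kappa(X)=0$, then $P=0$. Otherwise $K_{X_m}$ or $2K_{X_m}$ has non-zero Gromov--Taubes invariant, by Taubes when $b^+>1$ and by \cite[Prop.~5.2 and its proof]{LL2} when $b^+=1$. The blow-up formula then gives the same for $P$ or $2P$; compare \cite[Section 3.1]{LZ}.

The next lemma can be found in Zhang \cite[Section 2]{Z}.

\begin{lemma}\label{neg}
Suppose $\kappa(X)\ge0$. Every curve with $K\cdot C<0$ is an exceptional sphere. If $X$ is not minimal, such a curve exists, so $E_1$ in \eqref{K} may be chosen $J$-holomorphic.
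\end{lemma}

\begin{proof}
Since $K$ is effective, the first claim follows from (A) and (B). The class of an exceptional sphere is effective and pairs negatively with $K$, so one of its components does too.
\end{proof}

\section{Kodaira dimension of sums along spheres}\label{kod}

We now prove Theorem \ref{main}. Since $\kappa(V)=-\infty$ and the statement is symmetric in $X$ and $Y$, it suffices to show $\kappa(M)\ge\kappa(X)$. We may assume that $\kappa(X)\ge0$ and that both pairs are relatively minimal.

By McDuff \cite[Thm.~1.4]{M}, a relatively minimal pair whose surface is a sphere of non-negative square is one of the following:
\begin{itemize}
\item an $S^2$-bundle with a fiber;
\item an $S^2$-bundle over $S^2$ with a section;
\item $\CP$ with a line;
\item $\CP$ with a conic.
\end{itemize}
All of these have $\kappa=-\infty$. So $V$ has negative square in $X$ and positive square in $Y$, and $(Y,V)$ is of one of the last three types.

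\subsection{Sections and lines}

For a section, $M$ is diffeomorphic to $X$. For a line, $M$ is the blow-down of $X$ along the exceptional sphere $V$. In both cases $\kappa(M)=\kappa(X)$.

There remains the conic. In this case $V^2=-4$ and $K\cdot V=2$ in $X$.

\subsection{A smooth result}

The next lemma is due to Gompf \cite[Lemma 5.1]{G}. We include a proof by associativity of the sum, in the spirit of \cite{MSy}. The genus of $V$ is arbitrary here.

\begin{lemma}\label{trade}
Suppose an exceptional sphere in $X$ meets $V$ in a single positive transverse point. Let $(X',V')$ be the pair obtained by blowing it down, and let $Y'$ be the blow-up of $Y$ at a point of $V$. Then $X\#_VY$ is diffeomorphic to a symplectic sum of $X'$ and $Y'$ along $V'$ and the proper transform of $V$.
\end{lemma}

\begin{proof}
After a small isotopy the intersection is $\omega$-orthogonal \cite[Lemma 2.3]{G}, so that $V'$ is an embedded symplectic surface. Complete its normal bundle to an $S^2$-bundle and blow up a point of the zero section. The resulting manifold $R$ has disjoint sections $V_0$ and $V_\infty$. Its singular fiber consists of two exceptional spheres, one meeting each section, and blowing down either one leaves an $S^2$-bundle. So summing with $R$ along either section amounts to blowing up a point of the gluing surface, with the other section as proper transform. Both sums in the statement are therefore $X'\#_{V_\infty}R\,\#_{V_0}Y$.
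\end{proof}

Blow up $\CP$ at a point of the conic. The lines through that point become the fibers of an $S^2$-bundle, and the conic becomes a section. So if $X$ contains a sphere as in Lemma \ref{trade}, then $M$ is diffeomorphic to $X'$ and $\kappa(M)=\kappa(X)$. We may therefore assume that it contains none.

\subsection{The $-4$-blow-down}

The following lemma is the main step.

\begin{lemma}\label{key}
Let $\kappa(X)\ge0$ and let $V\subset X$ be a symplectic $-4$-sphere. Suppose that no exceptional sphere is disjoint from $V$ or meets it in a single positive transverse point. Then $X$ has a minimal model with $k\le1$.
\end{lemma}

\begin{proof}
Assume that $X$ is not minimal. Choose $J$ making $V$ holomorphic, and take $E_1$ to be $J$-holomorphic by Lemma \ref{neg}. By hypothesis and positivity of intersections, every $J$-holomorphic exceptional sphere $E$ has $E\cdot V\ge2$.

\emph{The class $2K+V$ is nef.} It vanishes on $V$, and it is non-negative on any other curve with $K\cdot C\ge0$. By Lemma \ref{neg} each remaining curve is an exceptional sphere $E$, and there its value is $-2+E\cdot V\ge0$. Pairing $2K+V$ with the effective classes $E_i$ now gives
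\[
E_i\cdot V\ge2\qquad\text{for all }i.
\]

\emph{The class $N=V+2E_1$ is nef.} Only the curves $V$ and $E_1$ need checking, and we have $N\cdot V=2E_1\cdot V-4\ge0$ and $N\cdot E_1=E_1\cdot V-2\ge0$.

Finally, $K\cdot N=2-2=0$. Since $P+E_1$ is effective, \eqref{K} gives
\[
0=K\cdot N=(P+E_1)\cdot N+\sum_{i=2}^kE_i\cdot V\ge2(k-1).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The manifold $M$ is obtained by replacing a neighborhood of $V$ in $X$ with the complement of the conic, which is a rational homology ball. Restriction to the common part of $M$ and $X$ therefore identifies $H^2(M;\mathbb R)$ isometrically with $V^\perp\subset H^2(X;\mathbb R)$. The symplectic forms agree on that part, so $K_M$ and $[\omega_M]$ correspond to the orthogonal projections of $K$ and $[\omega]$. The projection of $K$ is $K+\frac12V$. By \eqref{K} and Lemma \ref{key},
\begin{align*}
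K_M^2&=K^2+1=P^2+1-k\ge P^2\ge0,\\
K_M\cdot\omega_M&=K\cdot\omega+\tfrac12V\cdot\omega>0.
\end{align*}
Lemma \ref{num} gives $\kappa(M)\ge1$, and it gives $\kappa(M)=2$ when $P^2>0$. Hence $\kappa(M)\ge\kappa(X)$.
\end{proof}

\section{Sums along surfaces of positive genus}\label{pos}

Let $V$ now have genus $g\ge1$. As in \cite{U1,LY,LZ}, we work with the adjoint classes $D_X=K_X+V$ and $D_Y=K_Y+V$. They satisfy
\begin{equation}\label{split}
K_M^2=D_X^2+D_Y^2,\qquad K_M\cdot\omega_M=D_X\cdot\omega_X+D_Y\cdot\omega_Y.
\end{equation}
The first identity follows from $K^2=2\chi+3\sigma$, additivity of the signature and adjunction. The second is computed at the start of the proof of \cite[Thm.~3.1]{U2}.

We need one more standard fact, which combines the wall crossing formula \cite{LL1} with \cite{T}; see \cite[Section 2]{Z}. Let $A$ be an integral class with $A^2-K\cdot A\ge0$ and $(K-A)\cdot\omega<0$. On a rational manifold its Seiberg--Witten invariant is $\pm1$. On a ruled manifold with fiber class $F$ and base of genus $h\ge1$, the invariant is $\pm(1+A\cdot F)^h$. If the invariant is non-zero, then $A$ is effective for every compatible $J$.

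The following lemma is a form of the positivity results in \cite{U1,LY,LZ}.

\begin{lemma}\label{adj}
If $(X,V)$ is relatively minimal and is not an $S^2$-bundle with a section, then $D=K+V$ is effective and nef.
\end{lemma}

\begin{proof}
We first show that a curve $C$ with $D\cdot C<0$ has $C^2\ge0$. Since $D\cdot V=2g-2\ge0$, we have $C\ne V$ and hence $K\cdot C<0$. If $C^2<0$, then by (B) the curve is an exceptional sphere with $C\cdot V=0$, contrary to relative minimality. By (A), it remains to show that $D$ is effective.

For $\kappa(X)\ge0$ this follows from Theorem \ref{eff}. Otherwise we use $D^2-K\cdot D=2g-2\ge0$ and $(K-D)\cdot\omega=-V\cdot\omega<0$. By the fact above, $D$ is effective unless $X$ is ruled over a base of positive genus and $V\cdot F=1$.

In that case $D\cdot F=-1$. So every genus zero $J$-holomorphic stable map in the class $F$ has a component whose image $C$ satisfies $D\cdot C<0$, and hence $C^2\ge0$. A sphere maps to the base with degree zero, so $C\cdot F=0$. By the light cone lemma $C$ is a positive multiple of the primitive class $F$, and comparing areas shows that $C$ is the whole stable map. Thus the $J$-spheres in the class $F$ never degenerate, and they are the fibers of an $S^2$-bundle structure on $X$ \cite[Section 4]{M}. Since $V\cdot F=1$, the curve $V$ is a section, which was excluded.
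\end{proof}

\begin{proof}[Proof of Theorem \ref{posgenus}]
Assume that both pairs are relatively minimal and that $\kappa(X)\ge\kappa(Y)$. If one pair is an $S^2$-bundle with a section, then $M$ is diffeomorphic to the other summand and we are done.

Otherwise $D_X$ and $D_Y$ are effective and nef, so all four terms on the right in \eqref{split} are non-negative. Lemma \ref{num} gives $\kappa(M)\ge0$. If $g\ge2$, then $D_X\cdot V>0$, so $D_X$ is non-zero and has positive area. It also has positive area if $\kappa(X)\ge0$. In both cases $\kappa(M)\ge1$.

It remains to prove that $\kappa(X)=2$ implies $\kappa(M)=2$, which we do by induction on $b_2(X)$. If $D_X^2>0$, Lemma \ref{num} applies. Otherwise
\[
0=D_X^2=D_X\cdot P+\sum_{i=1}^kD_X\cdot E_i+D_X\cdot V,
\]
and every term vanishes because every term is non-negative. If $X$ were minimal, $P=K_X$ would be nef by Lemma \ref{neg}, giving $D_X\cdot P\ge P^2>0$. So $X$ is not minimal, and we may take $E_1$ to be $J$-holomorphic. Then $D_X\cdot E_1=0$ says that $E_1\cdot V=1$. Lemma \ref{trade} presents $M$ as a sum with $X$ replaced by its blow-down $X'$, and the induction hypothesis applies.
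\end{proof}

\begin{thebibliography}{DHN}

\bibitem[DHN]{DHN} X. Dai, B. Hao and S. Ning, \emph{Geography of Klein bottle Luttinger surgery}, arXiv:2611.23681.

\bibitem[D1]{D1} J. G. Dorfmeister, \emph{Minimality of symplectic fiber sums along spheres}, arXiv:1005.0981.

\bibitem[D2]{D2} J. G. Dorfmeister, \emph{Kodaira dimension of fiber sums along spheres}, arXiv:1008.4447.

\bibitem[G]{G} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem[L1]{L1} T.-J. Li, \emph{Symplectic 4-manifolds with Kodaira dimension zero}, J. Differential Geom. 74 (2006), 321--352.

\bibitem[L2]{L2} T.-J. Li, \emph{Kodaira dimension in low dimensional topology}, arXiv:1511.04831.

\bibitem[LL1]{LL1} T.-J. Li and A.-K. Liu, \emph{General wall crossing formula}, Math. Res. Lett. 2 (1995), 797--810.

\bibitem[LL2]{LL2} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001), 331--370.

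\bibitem[LY]{LY} T.-J. Li and S.-T. Yau, \emph{Embedded surfaces and Kodaira dimension}, ICCM 2007.

\bibitem[LZ]{LZ} T.-J. Li and W. Zhang, \emph{Additivity and relative Kodaira dimensions}, arXiv:0904.4294.

\bibitem[Liu]{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996), 569--585.

\bibitem[MW]{MW} J. McCarthy and J. Wolfson, \emph{Symplectic normal connect sum}, Topology 33 (1994), 729--764.

\bibitem[M]{M} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem[MSy]{MSy} D. McDuff and M. Symington, \emph{Associativity properties of the symplectic sum}, Math. Res. Lett. 3 (1996), 591--608.

\bibitem[T]{T} C. H. Taubes, \emph{Seiberg Witten and Gromov invariants for symplectic 4-manifolds}, International Press, 2000.

\bibitem[U1]{U1} M. Usher, \emph{Minimality and symplectic sums}, arXiv:math/0606543.

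\bibitem[U2]{U2} M. Usher, \emph{Kodaira dimension and symplectic sums}, Comment. Math. Helv. 84 (2009), 57--85.

\bibitem[Z]{Z} W. Zhang, \emph{The curve cone of almost complex 4-manifolds}, arXiv:1501.06744.

\end{thebibliography}

\end{document}
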